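\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\relA}{\mathrel{\mathsf A}}
\newcommand{\relC}{\mathrel{\mathsf C}}
\newcommand{\dt}{\textbf}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\title{On the isomorphism problem for recursive polynomial types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle
\thispagestyle{empty}

\begin{abstract}
  We study commutative semirings presented by fixed-point equations
  $x_1=p_1,\ldots,x_n=p_n$. Their word problem is the isomorphism problem
  for generic recursive polynomial types, which Fiore showed to be
  decidable for one inhabited type without parameters. We prove that it is
  undecidable in general, already for three equations. It is decidable for
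  one equation with any number of parameters. It is also decidable for
  systems that are closed, inhabited and strongly connected, and none of
  these three conditions can be dropped.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction to recursive types}

An algebraic data type is described by a polynomial equation. Binary trees
satisfy $x=1+x^2$, and lists with entries in $a$ satisfy $x=1+ax$. Following
a remark of Lawvere, Blass \cite{bl95} showed that the first equation implies
$x^7=x$ without any use of subtraction. This gives a bijection between trees
and $7$-tuples of trees which inspects its argument only to a bounded depth.
Equalities obtained in this way are called generic isomorphisms of types.
Their meaning in distributive categories is explained in \cite{ga98,fi04}.
All semirings below are commutative and have $0$ and $1$.

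\begin{defn}
  Let $V$ be a finite set of variables. A \dt{system} $P$ is a family of
  equations $x=p_x$, one for each $x$ in a subset of $V$, with
  $0\ne p_x\in\N[V]$. These $x$ are the \dt{unknowns}, and the remaining
  variables are the \dt{parameters}. Let $\simeq$ be the semiring congruence
  on $\N[V]$ generated by the equations. The \dt{word problem} for $P$ asks
  whether $f\simeq g$, for given $f,g\in\N[V]$.
\end{defn}

\begin{defn}
  A system is \dt{closed} if it has no parameters. It is \dt{inhabited} if
  its unknowns can be ordered so that each $p_x$ has a monomial involving
  only parameters and earlier unknowns. It is \dt{strongly connected} if
  the graph on the unknowns, with an edge from $x$ to $y$ whenever $y$
  occurs in $p_x$, is strongly connected. It is \dt{well-founded} if it is
  inhabited and has a solution in formal power series over $\N$ in the
  parameters.
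\end{defn}

In a well-founded system every type has only finitely many values of each
size, as in the specifications used in enumerative combinatorics.

The first part of the next theorem is due to Fiore and Leinster \cite{fl05},
and the second to Fiore \cite{fi04}.

\begin{thm} \label{thmFL}
  Let $P$ consist of one equation $x=p$, where $p\in\N[x]$ and $p(0)\ne0$.
  \begin{enumerate}
    \item If $\deg p\ge2$ and $f,g$ are nonconstant, then $f\simeq g$ if
      and only if $x-p$ divides $f-g$ in $\Z[x]$.
    \item The word problem for $P$ is decidable.
  \end{enumerate}
\end{thm}

This leaves open whether the word problem is decidable for systems, that is,
for families of types which have parameters and refer to one another. We
know of no earlier answer. The question is settled in Theorem \ref{thmMain}.

In his study of finite congruence-simple semirings
\cite{mo04}, Monico examines a semiring through relations defined by its
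addition alone, which distributivity turns into congruences. Two of them
will be used here.

\begin{defn}
  Write $f\le g$ if $f+u\simeq g$ for some $u\in\N[V]$, and set
  \[
  \begin{array}{lll}
    f\relC g & \mbox{ if } & f+t\simeq g+t \mbox{ for some } t\in\N[V],\\
    f\relA g & \mbox{ if } & f\le 2^ig \mbox{ and } g\le 2^if
                             \mbox{ for some } i\ge0 .
  \end{array}
  \]
  A polynomial $t$ as in the first line is called a \dt{witness}.
\end{defn}

Note that $\le$ is a preorder compatible with sums and products. In the
language of Schanuel \cite{sc91}, the classes of $\relC$ and $\relA$ record
Euler characteristic and dimension. When $\relC$ is universal on a finite
semiring, the proof of \cite[Lemma 2.2]{mo04} adds up all the witnesses and
obtains one element that serves for every pair. A similar fact holds locally
here. If $2h\le h$, then $h$ can replace every witness that lies below a
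multiple of $h$. Equality in the presence of $h$ then becomes a problem of
linear algebra over $\Z$, on a set of monomials determined by $h$. If that
set contains all monomials, the problem is ideal membership. If it is a
suitable union of rays and quadrants, the problem encodes a counter machine.

For arbitrary finite presentations, undecidability can be obtained with
idempotent addition, by the branching counter machines of \cite{lm92}. That
approach is not available for systems. The largest additively idempotent
quotient is the quotient by $\relA$, and Theorem \ref{thmAC} shows that its
word problem is always decidable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic results}

Here we describe $\simeq$, $\relC$ and $\relA$ for an arbitrary system.
Monomials are always taken with coefficient $1$.

\begin{defn}
  Let $x$ be an unknown and $m$ a monomial. We write
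  $f_0+mx\to f_0+mp_x$ for every $f_0\in\N[V]$. An \dt{unfolding} of $f$ is
  a polynomial obtained from $f$ by finitely many such replacements.
  A \dt{step} using $x$ passes from $mx$ to $m\mu$, where $\mu$ is a
  monomial of $p_x$, and a \dt{run} is a finite sequence of consecutive
  steps, possibly empty.

  Let $H(f)$ be the set of monomials reached by runs from the monomials of
  $f$. Let $\Gamma(f)$ be the additive subgroup of $\Z[V]$ generated by all
  $m(x-p_x)$ with $mx\in H(f)$.
\end{defn}

The set $H(f)$ consists of the monomials that occur in unfoldings of $f$.
In particular $m\le f$ for every $m\in H(f)$.

\begin{lem} \label{lemConf}
  We have $f\simeq g$ if and only if $f$ and $g$ have a common unfolding.
  In this case $f-g\in\Gamma(f+g)$.
\end{lem}
\begin{proof}
  The equivalence relation generated by $\to$ is compatible with addition
  and with multiplication by monomials. It is therefore a semiring
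  congruence, and so it equals $\simeq$.

  Regard a polynomial as a sum of monomials with repetitions, and write
  $f\Rightarrow f'$ if $f'$ is obtained by applying at most one replacement
  to each summand of $f$. We claim that $f\Rightarrow f_1$ and
  $f\Rightarrow f_2$ imply $f_1\Rightarrow f_3$ and $f_2\Rightarrow f_3$ for
  some $f_3$. This can be checked one summand at a time. The only case
  needing comment is a summand $mxx'$ at which two different unknowns $x,x'$
  were chosen. Then
  \[
    mp_xx'\Rightarrow mp_xp_{x'} \quad\mbox{ and }\quad
    mxp_{x'}\Rightarrow mp_xp_{x'} .
  \]
  By the claim, having a common unfolding is a transitive relation, and the
  first assertion follows. Each replacement made while unfolding $f$ or $g$
  subtracts a generator of $\Gamma(f+g)$, which gives the second.
\end{proof}

\begin{lem} \label{lemWit}
  Let $f,g\in\N[V]$, and suppose that
  \[
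    f-g=\sum_j \pm E_j\,(x_j-p_{x_j}),
  \]
  where the $x_j$ are unknowns and $E_j\in\N[V]$. Put $t=\sum_j E_jx_j$.
  Then $f+t\simeq g+t$, and the following hold.
  \begin{enumerate}
    \item If $t\le h$, then $h+f\simeq h+g$.
    \item If $f+t\le f\le g$, then $f\simeq g$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Moving the negative terms across gives an equation $f+t'=g+t''$ in
  $\N[V]$. Each of $t',t''$ is a sum having, for every $j$, one of the terms
  $E_jx_j$ and $E_jp_{x_j}$. Hence $t'\simeq t\simeq t''$.

  For (1), write $h\simeq t+u$ and add $u$ to both sides. For (2), write
  $f\simeq f+t+u$ and $g\simeq f+v$. Then also $g\simeq g+t+u$, so
  $f\simeq f+t+u\simeq g+t+u\simeq g$.
\end{proof}

\begin{cor} \label{corAbs}
  If $2h\le h$ and $f-g\in\Gamma(h)$, then $h+f\simeq h+g$.
\end{cor}
\begin{proof}
  The witness $t$ of Lemma \ref{lemWit} can be taken to be a sum of
  monomials of $H(h)$. Thus $t\le 2^ih\le h$ for some $i$.
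\end{proof}

\begin{thm} \label{thmAC}
  Given a system, polynomials $f,g$ and a monomial $m$, one can decide
  whether $f\relC g$, whether $m\in H(g)$, and whether $f\relA g$.
\end{thm}
\begin{proof}
  Let $I$ be the ideal of $\Z[V]$ generated by the $x-p_x$. By Lemma
  \ref{lemWit}, $f-g\in I$ implies $f\relC g$, and the converse is clear.
  Ideal membership in $\Z[V]$ is decidable \cite{as04}.

  Fix a monomial $m$. To each run from $m$ attach the exponent vector of its
  last monomial, together with the number of times it uses each unknown. The
  set of these vectors is the Parikh image of a context-free language.
  Indeed, take a nonterminal $\hat x$ and a new terminal $\bar x$ for each
  unknown $x$, with productions $\hat x\to x$ and $\hat x\to\bar x\hat\mu$
  for the monomials $\mu$ of $p_x$. Here $\hat\mu$ is $\mu$ written as a word
  with hats on the unknowns, and derivations start from $\hat m$. Parikh
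  images of context-free languages are effectively semilinear \cite{pa66},
  and so are effectively definable in Presburger arithmetic, which is
  decidable \cite{gs66}. In particular $H(g)$ is effectively definable, and
  membership in it is decidable.

  For $\relA$ it is enough to decide whether a monomial $m$ lies below a
  multiple of $g$. Call a run \emph{$d$-complete} if every unknown which
  divides its last monomial has been used at least $d$ times. We claim that
  $m$ lies below a multiple of $g$ if and only if
  \begin{equation} \label{eqComplete}
    \mbox{for some $d$, every $d$-complete run from $m$ ends in $H(g)$.}
  \end{equation}
  By the previous paragraph, (\ref{eqComplete}) can be written as a sentence
  of Presburger arithmetic, so the claim will finish the proof.

  View an unfolding of $m$ as a finite tree with root $m$. At an inner vertex
  $m'x$ an unknown $x$ is chosen, and the children are the summands of
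  $m'p_x$. Suppose that (\ref{eqComplete}) holds. Grow a tree by choosing,
  whenever possible, an unknown which divides the current monomial and has
  been used fewer than $d$ times on its branch. This tree is finite and its
  branches are $d$-complete. So its leaves lie in $H(g)$, and $m$ lies below
  a multiple of $g$.

  Conversely, let $m+u\simeq Kg$. By Lemma \ref{lemConf}, $m$ is the root of
  a tree with all leaves in $H(g)$. We show by induction on $d$ that if such
  a tree has height at most $d$, then every $d$-complete run from $m$ ends in
  $H(g)$. This is clear if the tree has one vertex, because $H(g)$ is closed
  under steps. Otherwise let $x$ be the unknown chosen at the root. A
  $d$-complete run must use $x$, since otherwise $x$ would still divide its
  last monomial. Move the first step using $x$ to the beginning of the run.
  The steps it passes remain possible, since it does not lower the exponent
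  of any variable other than $x$. The new run has the same end, and consists
  of a step to a child of the root followed by a $(d-1)$-complete run. The
  inductive hypothesis applies to that child.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The decidable cases}

We extend Theorem \ref{thmFL} in two directions.

\begin{lem} \label{lemSC}
  The word problem is decidable for systems that are closed, inhabited and
  strongly connected. If some $p_x$ in such a system has degree at least
  $2$, then $\simeq$ and $\relC$ agree on nonconstant polynomials.
\end{lem}
\begin{proof}
  {\em Case I:} Every $p_x$ has degree at most $1$.

  Unfolding does not raise degrees. Let $f,g$ have degree at most $d$. By
  Lemma \ref{lemConf}, $f\simeq g$ if and only if they are equal in the
  commutative monoid generated by the monomials of degree at most $d$,
  subject to the relations $mx=mp_x$. The word problem for finitely presented
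  commutative monoids is uniformly decidable; see \cite{mm82}.

  \noindent
  {\em Case II:} Some $p_x$ has degree at least $2$.

  The system is closed and inhabited, so induction along the ordering of the
  unknowns gives $1\le x$ for every $x$. Hence $y\le x$ whenever $y$ occurs in
  $p_x$, and by strong connectedness $y\le x$ for all unknowns $x,y$. A
  monomial of degree at least $2$ in one of the equations now gives
  $x^2\le x$ for every $x$.

  Every $p_x$ is nonconstant. The right side for the first unknown also has
  a nonzero constant term, so $2\le x$ for every $x$. Thus $2x\le x^2\le x$.
  The set $\{u : u\le x\}$ therefore contains $0$, $1$ and all unknowns, and
  is closed under sums and products. It follows that every polynomial lies
  below every nonconstant polynomial. By Lemma \ref{lemWit}(2), nonconstant
  $f,g$ with $f\relC g$ satisfy $f\simeq g$.

  Finally, a constant is its own only unfolding, while the unfoldings of a
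  nonconstant polynomial are nonconstant. So a constant is congruent only to
  itself, and Theorem \ref{thmAC} completes the algorithm.
\end{proof}

The monoid of a directed graph has the vertices as generators, and each
vertex that emits edges is set equal to the sum of the endpoints of those
edges. Ara, Moreno and Pardo \cite[Section 6]{am07} proved that this monoid
is separative whenever each vertex emits finitely many edges. By
\cite[Lemma 2.1]{ag98}, separativity means that $f+t=g+t$ implies $f=g$
whenever $t$ lies below a multiple of $f$ and below a multiple of $g$.

\begin{lem} \label{lemOne}
  The word problem is decidable for systems with one equation and any number
  of parameters.
\end{lem}
\begin{proof}
  Let the equation be $x=p$. The additive monoid of $\N[V]/{\simeq}$ is the
  monoid of the graph whose vertices are the monomials, with an edge from
  $mx$ to each summand of $mp$. We claim that
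  \[
    f\simeq g \quad\Longleftrightarrow\quad
    f\relA g \ \mbox{ and }\ f-g\in\Gamma(f+g).
  \]
  The forward implication follows from Lemma \ref{lemConf}. For the other,
  Lemma \ref{lemWit} gives a witness below a multiple of $f+g$. Since
  $f\relA g$, separativity allows us to cancel it.

  If $p=x$, then $\simeq$ is equality. Otherwise $x-p$ is a nonzero element of
  the domain $\Z[V]$. Then $f-g\in\Gamma(f+g)$ if and only if $x-p$ divides
  $f-g$ and every monomial $m$ of the quotient satisfies $mx\in H(f+g)$.
  Both conditions of the claim are decidable by Theorem \ref{thmAC}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The undecidable cases}

We now construct five fixed systems, each of which simulates a two-counter
machine.

Such a machine has counters $a,b$ and a finite set $Q$ of states, including
a start state $q_0$ and a different halting state $q_1$. Every state other
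than $q_1$ carries one instruction. An instruction either increments a
counter, or tests a counter for zero and decrements it if it is positive.
By Minsky's theorem \cite[Chapter 14]{mi67}, we may fix a machine for which
\[
  \mathcal K=\{k\in\N : \mbox{the machine passes from $(q_0,k,0)$ to
  $(q_1,0,0)$}\}
\]
is $\Sigma^0_1$-complete. (Two final loops ensure that the counters are
empty on halting.)

Represent the configuration $(q,i,j)$ by the monomial $qa^ib^j$. We turn the
instructions into a finite set $E$ of \dt{rules} $e=(u_e,v_e,B_e)$, where
$u_e,v_e$ are monomials and $B_e\subseteq\{a,b\}$.
\begin{itemize}
  \item ``In state $q$, increment $a$ and go to $q'$'' gives the rule
    $(q,\,q'a,\,\{a,b\})$.
  \item ``In state $q$, if $a>0$ decrement $a$ and go to $q'$, otherwise go
    to $q''$'' gives the rules $(qa,\,q',\,\{a,b\})$ and $(q,\,q'',\,\{b\})$.
\end{itemize}
Instructions on $b$ are treated symmetrically. The moves of the machine are
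then exactly the passages from $mu_e$ to $mv_e$, where $m$ is a monomial in
the variables of $B_e$. Let $\Delta$ be the additive group generated by the
corresponding differences $m(u_e-v_e)$. Throughout this section,
\[
  f=q_0a^k \quad\mbox{ and }\quad g=q_1 .
\]

\begin{lem} \label{lemPost}
  We have $k\in\mathcal K$ if and only if $f-g\in\Delta$.
\end{lem}
\begin{proof}
  A halting computation writes $f-g$ as a telescoping sum. For the converse,
  let $\chi$ be the additive map to $\Z$ which is $1$ on the configurations
  from which $g$ is reached, including $g$, and $0$ on all other monomials.
  The machine is deterministic and has no move from $g$, so
  $\chi(mu_e)=\chi(mv_e)$ for every move. Thus $f-g\in\Delta$ implies
  $\chi(f)=\chi(g)=1$.
\end{proof}

The first four systems are given in Table I. There
$\beta_e=\sum_{c\in B_e}c$, and $\pi_x$ denotes the right side of the
equation for $x$ in $P_1$. The polynomial $\sigma$ is the sum of all
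variables of $P_2$, including $z$, $w$ and $w'$.

\begin{center}
Table I\\
FOUR SYSTEMS\\[12pt]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|ll|}
  \hline
  $P_1$ & $s=1+2s$ & \\
        & $c=c+1+s$ & $(c\in\{a,b\}\cup Q)$\\
        & $y_e=y_e+u_e+sv_e+(1+s)\beta_ey_e$ & $(e\in E)$\\
  \hline
  $P_2$ & $x=\pi_x+zw$ & ($x$ an unknown of $P_1$)\\
        & $w=w+1+w\sigma,\qquad w'=w'+w\sigma$ & \\
  \hline
  $P_3$ & the equations of $P_2$, and $z=z+zw$ & \\
  \hline
  $P_4$ & $x=(r+r')\pi_x$ & ($x$ an unknown of $P_1$)\\
        & $r=z+r^2,\qquad r'=z+r'^2$ & \\
  \hline
\end{tabular}
\end{center}

The unknown $s$ satisfies $s=-1$ in any ring. A term with the factor $1+s$
therefore enlarges the sets $H(\cdot)$ without imposing a new linear
relation. This is the device behind all five constructions.

The system $P_1$ is closed and inhabited. The system $P_2$ is inhabited and
strongly connected, with the single parameter $z$, and $P_3$ is closed and
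strongly connected. The system $P_4$ is inhabited, with the single parameter
$z$, and it is well-founded. To see this, take both $r$ and $r'$ to be the
Catalan series $z+z^2+2z^3+\cdots$. The other equations then define a
$z$-adic contraction on tuples from $\N[[z]]$, which has a fixed point.

Put $y=\sum_e y_e$, and define polynomials $F,G$ as follows:
\[
\begin{array}{llll}
  P_1: & h=s(y+f+g), & F=h+f, & G=h+g,\\
  P_2,P_3: & h=s(y+f+g+zw), & F=h+f, & G=h+g,\\
  P_4: & h=s(y+f+g), & F=h+rf+r'g, & G=h+r'f+rg .
\end{array}
\]

\begin{lem} \label{lemSound}
  In each of $P_1,\ldots,P_4$, if $F\simeq G$ then $k\in\mathcal K$.
\end{lem}
\begin{proof}
  Call a monomial \emph{admissible} if one of the following holds.
  \begin{itemize}
    \item It is divisible by $z$.
    \item It is a monomial in $\{a,b,s,r,r'\}\cup Q$.
    \item It is $y_e$ times a monomial in $B_e\cup\{s,r,r'\}$, for some $e$.
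  \end{itemize}
  The monomials of $F$ and $G$ are admissible, and Table I shows that every
  step preserves admissibility. So all of $H(F+G)$ is admissible.

  Let $\psi$ be the ring homomorphism which fixes $a$, $b$ and $Q$, sends
  $s$ to $-1$ and $r$ to $1$, and sends all other variables to $0$. In each
  of the four systems,
  \[
    \psi(y_e-p_{y_e})=v_e-u_e ,
  \]
  and $\psi(x-p_x)=0$ for every unknown $x$ other than $w$, $w'$ and the
  $y_e$.

  Let $mx$ be admissible. If $x$ is $w$ or $w'$, then $z$ divides $m$ and
  $\psi(m)=0$. If $x=y_e$, then $\psi(m)$ is $0$ or, up to sign, a monomial
  in $B_e$. In every case $\psi(m(x-p_x))\in\Delta$. Thus $\psi$ maps
  $\Gamma(F+G)$ into $\Delta$. Since $\psi(F-G)=f-g$, the result follows from
  Lemmas \ref{lemConf} and \ref{lemPost}.
\end{proof}

\begin{lem} \label{lemComplete}
  In each of $P_1,\ldots,P_4$, if $k\in\mathcal K$ then $F\simeq G$.
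\end{lem}
\begin{proof}
  Write $H_1$ and $\Gamma_1$ for $H(y)$ and $\Gamma(y)$, computed in $P_1$.
  We first show that $\Delta\subseteq\Gamma_1$. Let $m$ be a monomial in
  $B_e$. The steps from $y_e$ to $cy_e$ with $c\in B_e$ show that
  $my_e\in H_1$. Hence $\Gamma_1$ contains
  \[
    m(\pi_{y_e}-y_e)=mu_e+msv_e+(1+s)m\beta_ey_e .
  \]
  The monomials $msv_e$ and $mscy_e$, for $c\in B_e$, also lie in $H_1$.
  Since $\pi_s-s=1+s$, the group $\Gamma_1$ contains $(1+s)mv_e$ and
  $(1+s)m\beta_ey_e$. Subtracting these gives $m(u_e-v_e)\in\Gamma_1$, as
  required. By Lemma \ref{lemPost} we now have $f-g\in\Gamma_1$.

  \noindent
  {\em Case I:} The system $P_1$.

  We have $2s\le s$, so $2h\le h$. The step from $s$ to $1$ shows that
  $\Gamma_1\subseteq\Gamma(h)$. Apply Corollary \ref{corAbs}.

  \noindent
  {\em Case II:} The systems $P_2$ and $P_3$.

  Again $2h\le h$, and now $zw\in H(h)$. There are steps from $w$ to $1$, and
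  from $w$ to $wx$ for every variable $x$. So $H(h)$ contains $zmw$ and $zmw'$
  for every monomial $m$. Hence $\Gamma(h)$ contains $zm(1+w\sigma)$ and
  $zmw\sigma$, and therefore every multiple of $z$.

  Every run of $P_1$ is a run of the present system, so $H_1\subseteq H(h)$.
  Thus each generator $m(x-\pi_x)$ of $\Gamma_1$ differs by a multiple of $z$
  from the generator $m(x-\pi_x-zw)$ of $\Gamma(h)$. It follows that
  $\Gamma_1\subseteq\Gamma(h)$, and Corollary \ref{corAbs} applies.

  \noindent
  {\em Case III:} The system $P_4$.

  Here $2h\le h$ fails, and we must move the witness to a depth at which $h$
  contains enough copies of it. Write
  \[
    f-g=\sum_j\pm m_j(x_j-\pi_{x_j})\quad\mbox{ with } m_jx_j\in H_1,
  \]
  and put $t_0=\sum_j m_j(x_j+\pi_{x_j})$. Every monomial of $t_0$ lies in
  $H_1$. Set
  \[
    \theta=r+r',\quad \delta=r-r',\quad
    \rho=(r-z-r^2)-(r'-z-r'^2).
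  \]
  Then $\delta(1-\theta)=\rho$ and
  $x-\pi_x=(x-\theta\pi_x)-(1-\theta)\pi_x$. For every $N\ge1$ this gives
  \begin{align*}
    (rf+r'g)-(r'f+rg)
      &=\delta(1-\theta^N)(f-g)+\delta\theta^N(f-g)\\
      &=\sum_{i=0}^{N-1}\theta^i(f-g)\rho
        +\theta^N\sum_j\pm m_j
          \bigl(\delta(x_j-\theta\pi_{x_j})-\pi_{x_j}\rho\bigr).
  \end{align*}
  After expanding $f-g$, $\delta$ and $\rho$ as differences, this has the form
  required in Lemma \ref{lemWit} for $P_4$. The resulting witness is
  \[
    t=\sum_{i=0}^{N-1}\theta^{i+1}(f+g)+\theta^{N+1}t_0 .
  \]
  It remains to choose $N$ so that $t\le h$.

  Iterating $s\simeq\theta+2\theta s$ gives
  \begin{equation} \label{eqSupply}
    \sum_{i=0}^{N}2^i\theta^{i+1}\le s .
  \end{equation}
  So the first sum in $t$ lies below $s(f+g)$. Let $t_0$ be a sum of $L$
  monomials, counted with repetitions. For each of them choose a run of $P_1$
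  that reaches it from a monomial of $y$, and let $J$ bound the lengths of
  these runs. Choose $N>J$ with $2^{N-J}\ge L$.

  If $P_1$ has a step from $\mu$ to $\mu'$, then $\theta\mu'\le\mu$ in $P_4$.
  A monomial $\mu$ reached in $d$ steps thus satisfies $\theta^d\mu\le y$, and
  so $\theta^{N+1}\mu\le\theta^{N-d+1}y$. At most $L\le2^{N-d}$ summands of
  $t_0$ have been assigned runs of length $d$. By (\ref{eqSupply}),
  \[
    \theta^{N+1}t_0\le\sum_{d=0}^{J}2^{N-d}\theta^{N-d+1}y\le sy .
  \]
  Hence $t\le h$, and Lemma \ref{lemWit}(1) gives $F\simeq G$.
\end{proof}

When parameters are allowed, the rules can be packed into a single
polynomial and recovered by means of tags.

\begin{lem} \label{lemThree}
  There is an inhabited system $P_5$ of three equations, and there are
  polynomials $F,G$ computable from $k$, such that $F\simeq G$ if and only if
  $k\in\mathcal K$.
\end{lem}
\begin{proof}
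  Take $a$, $b$ and the states as parameters, together with \emph{tags}
  $d_0$ and $d_e$ for $e\in E$. Put $D=d_0\prod_e d_e$. Let $\kappa_e$ be a
  further parameter if $B_e=\{b\}$, and let $\kappa_e=0$ otherwise. The
  equations of $P_5$ are
  \begin{align*}
    s&=1+2s,\\
    \xi&=\xi+\sum_{e}d_e(u_e+sv_e+\kappa_e)+(1+s)(1+a\xi),\\
    \eta&=\eta+d_0+(1+s)(1+b\eta).
  \end{align*}
  Let $\eta_e=\eta$ if $b\in B_e$, and $\eta_e=1$ otherwise. Define
  \begin{gather*}
    h_1=\sum_e\frac{D}{d_e}\,\xi\eta_e,\qquad
    h_2=\sum_e\frac{D}{d_0}\,\kappa_e\eta,\\
    h_3=\sum_{e\ne e'}\frac{Dd_{e'}}{d_0d_e}\,
        (u_{e'}+v_{e'}+\kappa_{e'})\,\xi\eta,
  \end{gather*}
  and set $h=s(h_1+h_2+h_3)$, $F=h+Df$ and $G=h+Dg$. Also put
  \[
    W=\sum_e d_e(u_e-v_e+\kappa_e).
  \]

  Suppose that $k\in\mathcal K$. Removing multiples of $1+s$ as in Lemma
  \ref{lemComplete}, we see that $m\xi\in H(h)$ implies $mW\in\Gamma(h)$, and
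  that $m\eta\in H(h)$ implies $md_0\in\Gamma(h)$. There are steps from $\xi$
  to $a\xi$, from $\eta$ to $b\eta$, and from each unknown to $1$. Fix $e$ and
  a monomial $m$ in $B_e$. Starting from $h_1$, $h_2$ and $h_3$ respectively,
  we find that $\Gamma(h)$ contains
  \[
    m\frac{D}{d_e}W,\qquad mD\kappa_e,\qquad
    m\frac{Dd_{e'}}{d_e}(u_{e'}-v_{e'}+\kappa_{e'})\quad(e'\ne e).
  \]
  Subtracting the others from the first leaves $mD(u_e-v_e)$. So
  $D(f-g)\in\Gamma(h)$. Since $2h\le h$, Corollary \ref{corAbs} gives
  $F\simeq G$.

  For the converse, let $\psi$ be the substitution which sends $s$ to $-1$,
  sends $\xi$ and $\eta$ to $0$, and sends each nonzero $\kappa_e$ to
  $v_e-u_e$. Let $\varphi(u)$ be the coefficient of $D$ in $\psi(u)$, viewed
  as a polynomial in the tags. Then $\varphi$ is additive and
  $\varphi(F-G)=f-g$. By Lemmas \ref{lemConf} and \ref{lemPost}, it suffices
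  to show that $\varphi$ maps each generator of $\Gamma(F+G)=\Gamma(h)$ into
  $\Delta$.

  The generators $m(s-p_s)$ are sent to $0$, as are those $m(x-p_x)$ in which
  $m$ involves $\xi$ or $\eta$. Two kinds remain. Note that steps never remove
  a tag, and that the tag parts of the monomials of $h_2$ and $h_3$ have
  total degree $|E|$ in the $d_e$.

  \noindent
  {\em Case I:} $m(\xi-p_\xi)$, with $m\xi\in H(h)$ and $m$ free of
  $\xi,\eta$.

  Its image under $\psi$ is $-\psi(mW)$. For $D$ to occur, the tag part of $m$
  must be $D/d_e$ for some $e$. Then $m\xi$ is reached from the summand of
  $sh_1$ indexed by $e$, without acquiring a tag. Thus
  $m=(D/d_e)s^la^ib^j$, where $j=0$ if $b\notin B_e$. The value of $\varphi$
  is $\pm a^ib^j(u_e-v_e+\psi(\kappa_e))$. This is $0$ if $B_e=\{b\}$, and
  otherwise it is a generator of $\Delta$ up to sign.

  \noindent
  {\em Case II:} $m(\eta-p_\eta)$, with $m\eta\in H(h)$ and $m$ free of
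  $\xi,\eta$.

  Its image under $\psi$ is $-\psi(m)d_0$. For $D$ to occur, the tag part of
  $m$ must be $D/d_0$. The monomials of $h_1$ contain $d_0$, and those of
  $h_3$ contain some $d_{e'}^2$, so $m\eta$ is reached from $sh_2$. Thus
  $m=(D/d_0)\kappa_es^lb^j$ with $B_e=\{b\}$. The value of $\varphi$ is
  $\pm b^j(u_e-v_e)\in\Delta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorem}

\begin{thm} \label{thmMain}
  The isomorphism problem for generic recursive polynomial types is
  undecidable. More precisely, the following hold.
  \begin{enumerate}
    \item The word problem is decidable, uniformly in the system, for systems
      with one equation, and for systems that are closed, inhabited and
      strongly connected.
    \item For any two of the conditions closed, inhabited and strongly
      connected, there is a system which satisfies both and has a
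      $\Sigma^0_1$-complete word problem.
    \item There is a well-founded system with one parameter whose word
      problem is $\Sigma^0_1$-complete.
    \item There is an inhabited system of three equations whose word problem
      is $\Sigma^0_1$-complete.
  \end{enumerate}
\end{thm}
\begin{proof}
  Part (1) is Lemmas \ref{lemSC} and \ref{lemOne}. The word problem of any
  system is recursively enumerable by Lemma \ref{lemConf}. Lemmas
  \ref{lemSound} and \ref{lemComplete} reduce $\mathcal K$ to the word
  problems of $P_1$, $P_2$ and $P_3$, which gives (2), and to that of $P_4$,
  which gives (3). Part (4) follows from Lemma \ref{lemThree}.
\end{proof}

Compare this with Theorem \ref{thmFL}, where the Euler characteristic
decides isomorphism of nonconstant types. For every system, both Euler
characteristic and dimension can be compared effectively, by Theorem
\ref{thmAC}. In $P_2$, however, the equations for $w$ and $w'$ force $1=0$ in
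any ring, and the polynomials $F,G$ satisfy $F\le2G$ and $G\le2F$. So
$F\relC G$ and $F\relA G$ for every $k$, although it cannot be decided
whether $F\simeq G$. Likewise, in $P_4$ the types $F$ and $G$ have the same
generating function for every $k$.

A small example shows what the two invariants miss. In the system $s=1+2s$,
$n=1+n$, we have $s\relA 2s$, and $s\relC 2s$ with witness $2n+s$ replaced,
if one wishes, by any other witness supplied by Lemma \ref{lemWit}. Indeed
$s+1\simeq 2+2s$, and $n$ absorbs constants, so
$s+n\simeq 1+2s+n\simeq 2s+n$. But $\Gamma(s)=\Z(1+s)$, so $s\not\simeq2s$ by
Lemma \ref{lemConf}. The witness $n$ does not lie below a multiple of $s$.

The systems $P_1$ and $P_5$ use no mutual recursion, and each of their
equations is linear in its own unknown. Undecidability therefore arises
already for nested list types. We have not determined whether the word
problem is decidable for systems of exactly two equations.

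%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Acknowledgments}

The relations $\relC$ and $\relA$ are taken from \cite{mo04}, where a single
element also serves as a common witness. Lemma \ref{lemWit}(2) and Case II of
Lemma \ref{lemSC} follow the argument with high elements in \cite{fl05}.
Lemma \ref{lemConf} is a form of the confluence lemma for graph monoids in
\cite{am07}. The semilinearity of reachability used in Theorem \ref{thmAC} is
known for commutative context-free grammars \cite{es97}, and Lemma
\ref{lemPost} is Post's argument for reading a deterministic computation in
both directions \cite{po47}.

\end{document}
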